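# A NECESSARY AND SUFFICIENT CONDITION FOR THE UNIVERSALITY OF LOW-ENERGY SCATTERING IN (2+1) DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

In two space dimensions the $S$-wave phase shift of a short-range interaction is asymptotic to $\pi/(2\ln k)$, except in special cases where it is smaller. We determine when this alternative holds, for potentials without any symmetry whose tail may be an arbitrary $o(1/(r^2\ln r))$. It holds if and only if
$$\beta=\lim_{R\to\infty}\frac{\ln R}{2\pi}\int_{r>R}V\,d^2x$$
exists and vanishes. For other values $\beta>-1/4$, the constant $\pi/2$ is multiplied by a root of $\nu(\nu-1)=\beta$. We obtain the full amplitude to leading order, with no assumption on zero-energy states. In massive field theory we dispense with the usual smoothness hypothesis. Unless resonances accumulate at threshold, either the universal law holds or $\delta_0\sim bk^2$, where $b$ is bounded below by a positive integral over the total cross section.

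## 1. INTRODUCTION

In the plane, the leading low-energy behaviour of a scattering amplitude usually carries no information about the force. Chadan, Khuri, Martin and Wu [1] formulated this as an alternative for the $S$-wave phase shift: as $k\to0$,
$$\delta_0\sim\frac{\pi}{2\ln k}\tag{1.1}$$
or, exceptionally,
$$\delta_0=O(k^2).\tag{1.2}$$
They considered both central potentials and massive field theories. Two questions remain: which interactions obey (1.1), and what exactly happens in the exceptional case?

We obtain three results.

i) We find the leading behaviour of the full amplitude for non-central potentials $V_1+V_2$, where $V_1$ has one logarithmic moment and $V_2=o(1/(r^2\ln r))$. Such potentials need not be integrable. Zero-energy resonances and bound states are allowed (Section 2, Theorem 1).

ii) In this class, the $S$-wave amplitude is either asymptotic to $\pi/(2\ln k)$ or $o(1/\ln k)$ if and only if the limit
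$$\beta=\lim_{R\to\infty}\frac{\ln R}{2\pi}\int_{r>R}V\,d^2x\tag{1.3}$$
exists and is zero. The integral is understood as a limit over growing discs. For $V\ge0$, $V\not\equiv0$, the law (1.1) itself is equivalent to $\beta=0$ (Section 2, Theorem 2).

iii) In field theory, with no continuity assumption on the cut, there are only three possibilities: the law (1.1), the law $\delta_0\sim bk^2$ with an explicit positive lower bound on $b$, or an accumulation of resonances at threshold (Section 3, Theorem 3).

We now describe earlier work. Concerning i) and ii), the law (1.1) goes back to Bollé and Gesztesy and to Averbuch [2]. Khuri, Martin, Sabatier and Wu [3] extended it to non-central potentials. Khuri, Martin, Richard and Wu [4] studied the next terms for central ones. These are the closest results to ours. Like [1], they are sufficient conditions and require $\int|V|\ln^2(2+r)\,d^2x<\infty$. For a tail $r^{-2}(\ln r)^{-a}$ this means $a>3$, whereas the true borderline turns out to be $a=2$.

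All types of zero-energy states have been analysed for potentials that decrease exponentially [5], decrease like a high power [6,7], or have compact support [8]. The logarithmic effect of $P$-wave resonances is known from those works. The quantity (1.3) and the equation $\nu(\nu-1)=\beta$ are familiar for the ordinary differential equation $y''=qy$, from the work of Hille and of Marić, Tomić and Howard [9]. Our task is to show that they govern a non-central scattering problem at positive energy.

Concerning iii), Bros and Iagolnitzer [10] and ref. [1] assume that the amplitude is regular on the cut. They write the inverse partial wave as a logarithm plus a single-valued function. The latter is taken to have at worst a pole at threshold, of unspecified order and sign. Bros and Iagolnitzer also show that there is no pole at weak coupling. We combine two classical tools: the monotonicity of the $\pi^0\pi^0$ $S$ wave below threshold, due to Jin and Martin [11], and the representation of Castillejo, Dalitz and Dyson [12].

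## 2. TWO-DIMENSIONAL POTENTIAL SCATTERING

We write $r=|x|$, $\langle x\rangle=\max(1,r)$, $t=\ln\langle x\rangle$ and $L=\ln(1/k)$. The mean of a function $f$ over the circle $r=e^t$ is $\bar f(t)$. A prime denotes $d/dt$, and a star the complex conjugate or the adjoint.

The potential is $V=V_1+V_2$, with both terms real, and
$$\text{A)}\quad\int|V_1|\ln(2+r)\,d^2x<\infty,\qquad\lim_{\epsilon\to0}\sup_x\int_{|x-y|<\epsilon}\ln\frac1{|x-y|}\,|V_1(y)|\,d^2y=0,\tag{2.1}$$
$$\text{B)}\quad V_2\text{ is bounded},\qquad r^2\ln r\;V_2(x)\to0\quad(r\to\infty).\tag{2.2}$$
The second condition in A) is the Kato condition. The classes of refs. [1,3,4] satisfy A), as we check in Appendix A.

Let $A_0=\{r<e\}$, $A_j=\{e^j\le r<e^{j+1}\}$ for $j\ge1$, and $m_j=\int_{A_j}|V|$. Then $m_j=o(1/j)$, so that
$$\eta(k)\equiv\sum_jm_je^{-|j-L|/2}=o(1/L).\tag{2.3}$$

The scattering solution is a bounded continuous solution of
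$$u(x)=u_{\rm in}(x)+\frac1{4i}\int H_0^{(1)}(k|x-y|)V(y)u(y)\,d^2y.\tag{2.4}$$
For $u_{\rm in}=e^{ik\omega\cdot x}$, $|\omega|=1$, the amplitude is
$$F(k;\omega',\omega)=-\frac14\int e^{-ik\omega'\cdot x}\,Vu\,d^2x.\tag{2.5}$$
If $V_2\ne0$, the exponential is first integrated against a square-integrable function of $\omega'$. This defines $F$ as an element of $L^2(d\omega')$.

The $S$-wave amplitude $F_0(k)$ is the mean of $F$ over both directions. For a central potential, $F=\sum_{n\in\mathbb Z}e^{i\delta_n}\sin\delta_n\,e^{in\theta}$ and $F_0=e^{i\delta_0}\sin\delta_0$.

### Solutions at zero energy

Let $X$ be the space of continuous functions with $\|f\|=\sup\langle x\rangle^{-1/2}|f|<\infty$. Let $\mathcal N\subset X$ be the space of solutions of $\Delta n=Vn$. Denote by $\mathcal D$ the solutions that are $O(r^{-1/2})$, and by $\mathcal E$ those that are $O(r^{-3/2})$. The elements of $\mathcal E$ are the zero-energy bound states, and $d=\dim\mathcal D/\mathcal E$ is the number of $P$-wave resonances. We put
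$$Gf(x)=\frac1{2\pi}\int\ln\frac{|x-y|}{\langle y\rangle}\,f(y)\,d^2y,\tag{2.6}$$
$$p_\psi(\ell)=\int_{r<e^\ell}x\,V\psi\,d^2x,\qquad D_\ell(\psi)=e^{-\ell}\ell^{-1/2}\|\psi\|_{L^2(r<e^\ell)}.\tag{2.7}$$

In our class the solutions need not behave like $1$, $\ln r$ or $1/r$ at infinity. The following substitute is proved in Appendix B. It refers to $\ell\to\infty$, and "locally" means for $t-\ell$ in a fixed bounded interval.

**Proposition.**

(a) *$\mathcal N$ has finite dimension, and ${\rm dist}(f,\mathcal N)\le C\|f-GVf-c\|$ for all $f\in X$ and all constants $c$.*

(b) *$\mathcal N=\mathbb C\phi\oplus\mathcal D$ with $\phi$ real and non-zero. Put $z=|\bar\phi|+10|\bar\phi'|$. Then*
$$|\phi(x)|+z(t)\le Cz(\ell)\,e^{|t-\ell|/4},\qquad\overline{|\phi-\bar\phi|}\,(\ell)=o(z(\ell)/\ell),\tag{2.8}$$
$$\phi=\bar\phi(\ell)+(t-\ell)\bar\phi'(\ell)+o(z(\ell))\quad\text{locally}.\tag{2.9}$$

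(c) *Uniformly for $\psi\in\mathcal D$,*
$$|\psi(x)|\le CD_\ell(\psi)\,e^{\ell-t+|t-\ell|/2},\qquad|p_\psi(\ell)|\le Ce^\ell D_\ell(\psi),\tag{2.10}$$
$$\psi=-\frac{x\cdot p_\psi(\ell)}{2\pi r^2}+o(D_\ell(\psi))\quad\text{locally}.\tag{2.11}$$

(d) *Give $\mathcal D$ the norm of $L^2(r<e^\ell)$, and let $\Gamma\psi=(\ell/4\pi)^{1/2}p_\psi(\ell)\in\mathbb C^2$. Then $\Gamma\Gamma^*=\Pi_\ell+o(1)$, where $\Pi_\ell$ is a real orthogonal projection of rank $d\le2$.*

### The amplitude at low energy

With $\gamma$ Euler's constant, define
$$\alpha(k)=-\frac\pi2\,\frac{\bar\phi'(L)}{\bar\phi(L)-c_0\bar\phi'(L)},\qquad c_0=\gamma-\ln2-\frac{i\pi}2.\tag{2.12}$$
Since $\phi$ is real and $c_0$ is not, the denominator has modulus at least $z(L)/C$.

**Theorem 1.** *For small $k$, Eq. (2.4) has a unique solution, and*
$$F(k;\omega',\omega)=\alpha(k)+\frac{\pi}{\ln k}\,\omega'\cdot\Pi_L\omega+o\Big(|\alpha(k)|+\frac1L\Big).\tag{2.13}$$
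*The remainder is measured in $L^2(d\omega')$, uniformly in $\omega$. If $V_2=0$, it is uniform in both directions. Moreover,*
$$F_0(k)=[1+o(1)]\,\alpha(k)+O(\eta(k)).\tag{2.14}$$

*Proof.* Let $\chi_R=\chi(r/R)$ be a smooth cut-off, equal to 1 for $r\le R$ and to 0 for $r\ge2R$. If $(\Delta+k^2)u=Vu$ and $n\in\mathcal N$, Green's formula gives
$$k^2\int\chi_R\,un=W_R[u,n]\equiv-\int u\,(2\nabla\chi_R\cdot\nabla n+n\Delta\chi_R).\tag{2.15}$$
This is legitimate because continuous functions with locally integrable Laplacian are locally in $H^1$. Gradients will be controlled by the standard interior estimate
$$\frac1R\int_{R<r<2R}|\nabla f|\le C\int_{R/2<r<3R}\big(R^{-2}|f|+|\Delta f|\big).\tag{2.16}$$

Let $u$ be any bounded solution of (2.4). We take for $u_{\rm in}$ a superposition of plane waves of total weight at most $N$, with $N=0$ or $1$. All estimates will be uniform in $u_{\rm in}$.

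*Step 1: the inner region.* Set $R=e^\ell=\rho/k$ and $M=\sup_{r\ge R}|u|$. The small number $\rho$ will be fixed below. Until then, constants do not depend on it. The function $f=\chi_Ru$ satisfies
$$\Delta f=Vf-k^2f+2\nabla\cdot(u\nabla\chi_R)-u\Delta\chi_R.$$
Apply $G$. The left side gives $f$ plus a constant. After one integration by parts, the last two terms give a function bounded by $CM(r/R)^{1/2}$. Also $\|Gf\|\le C\sup\langle x\rangle^{3/2}|f|$. By parts (a) and (b) of the Proposition, $f=a\phi+\psi+v$ with $\psi\in\mathcal D$ and
$$K\equiv R^{1/2}\|v\|\le CM+C\rho^2\sup_{r\le2R}(\langle x\rangle/R)^{3/2}|f|.$$

Put $Z=|a|z(\ell)$ and $D=D_\ell(\psi)$. For $r\le6R$, Eqs. (2.8) and (2.10) give
$$|a\phi|\le CZ(R/\langle x\rangle)^{1/4},\qquad|\psi|\le CD(R/\langle x\rangle)^{3/2}.$$
Hence
$$K\le CM+C\rho^2(K+Z+D).\tag{2.17}$$
For $2R\le r\le6R$ we have $a\phi=-\psi-v$. So (2.9) gives
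$$Z\le C(K+D).\tag{2.18}$$

Now use (2.15) with $n=\psi^*$. Its right side is $O(MD)$ by (2.10) and (2.16). Therefore
$$\rho^2\ell D^2\le k^2\int_{r<2R}(f-a\phi-v)\psi^*\le C(M+Z+K)D.\tag{2.19}$$
Insert (2.18) in (2.17), and fix $\rho$ so small that $K+Z\le C(M+D)$. Then (2.19) gives $D\le CM/\ell$ for small $k$. Since $L-\ell$ is now fixed, we have, for $r\le\rho/k$,
$$u=a\phi+\psi+v,\quad|a|z(L)\le CM,\quad D_L(\psi)\le\frac{CM}L,\quad|v|\le CM(k\langle x\rangle)^{1/2}.\tag{2.20}$$
In particular $|u|\le C_\delta M$ for $r\ge\delta/k$. Here and below $0<\delta\le\rho/2$, and a subscript $\delta$ marks dependence on $\delta$.

*Step 2: moments of $Vu$.* Let $w$ be a function on $r\le\delta/k$ whose derivatives of order $n=0,1,2$ are $O_\delta(k^n)$. Then
$$\int_{r<\delta/k}wVu=2\pi a\bar\phi'(L)\,w(0)+p_\psi(L)\cdot\nabla w(0)+O_\delta(M\eta).\tag{2.21}$$

Indeed, on $A_j$ each of the three functions
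$$wv,\qquad[w-w(0)]\,a\phi,\qquad[w-w(0)-x\cdot\nabla w(0)]\,\psi$$
is $O_\delta(Me^{(j-L)/2})$. They therefore contribute $O_\delta(M\eta)$. For $n\in\mathcal N$ we have $\int_{r<e^t}Vn=2\pi\bar n'(t)$. In particular $\int V\psi=0$, because $\psi$ decays. So by (2.10),
$$\int_{r<\delta/k}V\psi=-\int_{r>\delta/k}V\psi=O_\delta(M\eta).$$
Finally, extending the integrals of $aV\phi$ and $kxV\psi$ up to $r=1/k$ costs $O_\delta(M\eta)$. This proves (2.21).

*Step 3: the coefficient $a$.* For $r\ge\delta/k$, split the integral in (2.4) at $|y|=\delta/2k$. The outer part is $o_\delta(M)$ by (A.2). To the inner part we apply (2.21), noting that $k|p_\psi(L)|\le CM/L$. Thus
$$u=u_{\rm in}+\frac\pi{2i}\,a\bar\phi'(L)H_0^{(1)}(kr)+o_\delta(M),\qquad r\ge\delta/k.\tag{2.22}$$

Compare this with (2.20) and (2.9) on the circle $r=\delta/k$. Since $\frac\pi{2i}H_0^{(1)}(\delta)=\ln\delta+c_0+O(\delta)$, the terms in $\ln\delta$ cancel. We are left with
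$$a\,[\bar\phi(L)-c_0\bar\phi'(L)]=u_{\rm in}(0)+O\big(\delta^{1/2}(M+N)\big)+o_\delta(M).$$
Together with (2.22), this gives $M\le CN+C\delta^{1/2}M+o_\delta(M)$. Hence $M\le CN$ for small $k$.

For $N=0$ it follows from (2.20) that $u=0$. The operator in (2.4) is compact (Appendix A), so existence and uniqueness are proved. For $N=1$ we let $k\to0$ and then $\delta\to0$:
$$a\,[\bar\phi(L)-c_0\bar\phi'(L)]=u_{\rm in}(0)+o(1).\tag{2.23}$$

*Step 4: the dipole moment.* Take $\tilde\psi\in\mathcal D$ with $D_L(\tilde\psi)=1$. Put $\tilde p=p_{\tilde\psi}(L)$ and $\psi_\infty=-x\cdot\tilde p/(2\pi r^2)$. We use (2.15) with $n=\tilde\psi$ and radius $\delta/k$.

On the right side we insert (2.22). By (2.11) and (2.16), we may replace $\tilde\psi$ by $\psi_\infty$ with an error $o_\delta(1)$. The Hankel function then drops out in the angular integration. As $\Delta\psi_\infty$ is $-\tilde p\cdot\nabla$ applied to the Dirac measure at the origin,
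$$W_{\delta/k}[u_{\rm in},\psi_\infty]=\tilde p\cdot\nabla u_{\rm in}(0)+k^2\int\chi_{\delta/k}u_{\rm in}\psi_\infty=\tilde p\cdot\nabla u_{\rm in}(0)+O(\delta).$$

On the left side, $(a\phi+v)\tilde\psi=O((k\langle x\rangle)^{-7/4})$ contributes $O(\delta^{1/4})$. In the term $\psi\tilde\psi$ we may replace the cut-off by the condition $r<1/k$, with an error $O_\delta(1/L)$. Since $\delta$ is arbitrary,
$$k^2\int_{r<1/k}\psi\tilde\psi=\tilde p\cdot\nabla u_{\rm in}(0)+o(1),$$
uniformly in $\tilde\psi$. In the norm of part (d), with $\ell=L$, this reads
$$k^2\psi=(4\pi/L)^{1/2}\,\Gamma^*\nabla u_{\rm in}(0)+o(kL^{-1/2}).$$
Applying $\Gamma$, we find
$$p_\psi(L)=\frac{4\pi}{k^2L}\,\Pi_L\nabla u_{\rm in}(0)+o\Big(\frac1{kL}\Big).\tag{2.24}$$

*Step 5: conclusion.* Fix $\delta$. Let $w$ be the exponential in (2.5), integrated against a unit vector of $L^2(d\omega')$; if $V_2=0$, it may also be left as it is. By (A.3), the region $r>\delta/k$ contributes $o(1/L)$. Equations (2.21), (2.23) and (2.24) then give (2.13).

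For $F_0$ we take $w=u_{\rm in}=J_0(kr)$. Then $\nabla w(0)=0$. The outer region contributes $O(\eta)$, because $|J_0(kr)|\le(kr)^{-1/2}$. This gives (2.14). ∎

### The condition for universality

**Theorem 2.** *The product $F_0(k)\ln k$ has a finite limit $\frac\pi2\nu$ if and only if the limit $\beta$ in (1.3) exists, is finite, and $\bar\phi(t)\ne0$ for large $t$. In that case $\nu$ is real and*
$$\nu=\nu_\pm=\tfrac12\pm\sqrt{\tfrac14+\beta}.\tag{2.25}$$
*If $\beta>-1/4$, the condition on $\bar\phi$ holds automatically. If $\beta>-1/4$, one also has $\nu=\nu_+$ and $\mathcal D=0$*

- *whenever $V\ge0$ and $V\not\equiv0$;*
- *for the potential $V+\lambda e^{-r^2}$, for all real $\lambda$ outside a countable set.*

The roots are $1$ and $0$ exactly when $\beta=0$. This is statement ii) of the Introduction.

*Proof.* By (2.3), (2.12) and (2.14), $F_0\ln k\to\frac\pi2\nu$ is equivalent to
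$$t\,\bar\phi'(t)/\bar\phi(t)\to\nu.\tag{2.26}$$

Averaging $\Delta\phi=V\phi$ over angles gives $\bar\phi''=q\bar\phi+g$, with $q=r^2\bar V$ and $g=r^2\,\overline{V(\phi-\bar\phi)}$. We claim that
$$\int_t^\infty|g|/z=o(1/t).$$
For $V_1$ this follows from $|\phi-\bar\phi|\le Cz$ and (2.1). For $V_2$, the integrand is $o(1/t^2)$ by (2.2) and the second estimate in (2.8). Since $z=|\bar\phi|+10|\bar\phi'|$, we can write
$$\bar\phi''=(q+g_1)\bar\phi+g_2\bar\phi',\qquad\int_t^\infty(|g_1|+|g_2|)=o(1/t).\tag{2.27}$$
In this notation $\beta=\lim t\int_t^\infty q$.

Suppose that (2.26) holds. The function $\zeta=\bar\phi'/\bar\phi$ obeys $q=\zeta'+\zeta^2-g_1-g_2\zeta$. Integrating from $t$ to infinity, we get $\beta=\nu^2-\nu$.

Conversely, suppose that $\beta$ exists. Put
$$\beta_t=t\int_t^\infty(q+g_1),\qquad Y=(\bar\phi,\;t\bar\phi'+\beta_t\bar\phi),\qquad\tau=\ln t.$$
Then $\beta_t\to\beta$, $Y\ne0$ for large $t$, and (2.27) becomes
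$$\frac{dY}{d\tau}=\left[\begin{pmatrix}-\beta&1\\-\beta^2&1+\beta\end{pmatrix}+O\big(|\beta_t-\beta|+t|g_2|\big)\right]Y.$$
The constant matrix has eigenvalues $\nu_\pm$ and eigenvectors $(1,\nu_\pm+\beta)$. The polar angle $\vartheta$ of $Y$ thus satisfies
$$\frac{d\vartheta}{d\tau}=h(\vartheta)+\varepsilon(\tau),\qquad\int_\tau^{\tau+1}|\varepsilon|\to0.$$
Here $h$ is a non-zero trigonometric polynomial whose zeros are the real eigendirections.

For large $\tau$, a compact interval on which $h\ne0$ can be crossed only in the direction given by the sign of $h$. So $\vartheta$ has a limit, which is either a zero of $h$ or $\pm\infty$. An infinite limit is impossible if $\bar\phi\ne0$ for large $t$. It is also impossible if $\beta>-1/4$, because $h$ then changes sign. In both cases $Y_2/Y_1\to\nu_\pm+\beta$, which is (2.26). Note that then $z=t^{\nu+o(1)}$.

It remains to select the root when $\beta>-1/4$. Call a non-zero real $n\in\mathcal N$ *small* if $n\in\mathcal D$, or if $n=\phi$ and $\nu=\nu_-$. We must exclude small solutions. For such an $n$ and $R=e^\ell$, Eqs. (2.8), (2.26) and (2.16), the last applied to $n-\bar n(\ell)$, give
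$$\sup_{R<r<2R}|n|\le\ell^{\nu_-+o(1)},\qquad\frac1R\int_{R<r<2R}|\nabla n|\le\ell^{\nu_--1+o(1)}.\tag{2.28}$$

If $V\ge0$ and $V\not\equiv0$, then $\Delta(n^2)=2Vn^2+2|\nabla n|^2$ is non-negative and not identically zero. So $\overline{n^2}\ge ct$ for large $t$, with $c>0$. This contradicts $\nu_-<1/2$.

Finally, adding $\lambda e^{-r^2}$ does not change $\beta$. Let $n$ and $\tilde n$ be small solutions for $\lambda\ne\tilde\lambda$. By (2.28),
$$(\lambda-\tilde\lambda)\int\chi_Re^{-r^2}n\tilde n=\int\nabla\chi_R\cdot(n\nabla\tilde n-\tilde n\nabla n)=O(\ell^{2\nu_--1+o(1)})\to0.$$
Thus $n$ and $\tilde n$ are orthogonal in the separable space $L^2(e^{-r^2}d^2x)$. Only countably many $\lambda$ can occur. ∎

## 3. THRESHOLD BEHAVIOUR IN MASSIVE FIELD THEORY

As in [1], we use the kinematics and symmetry of pion-pion scattering, here for identical neutral scalar particles of unit mass, with no poles below threshold. In this section $s,t,u$ are the Mandelstam variables, with $s=4+4k^2$ and $s+t+u=4$. In the normalization of [1], the $S$ wave is
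$$f_0(s)=\tfrac1{16}\big\langle T(s,(4-s)\lambda)\big\rangle.\tag{3.1}$$
Here $\lambda=\sin^2(\theta/2)$, and the brackets denote the mean over $0\le\theta\le\pi/2$. Thus $0\le\lambda\le1/2$.

Our assumptions are the usual consequences of the axioms [13], whose validity in $2+1$ dimensions is discussed in [1].

*Analyticity, crossing and positivity.* $T$ is symmetric in $s,t,u$. For $|t|<4$,
$$T(s,t)=c(t)+\frac1\pi\int_{[4,\infty)}\frac{A(dx,t)}{x^2}\Big(\frac{s^2}{x-s}+\frac{u^2}{x-u}\Big).\tag{3.2}$$
The function $c$ is real analytic. The absorptive part is $A(dx,t)=\sum_nt^nA_n(dx)$, with positive measures $A_n$, and $\int x^{-3}A(dx,t)<\infty$ for $0\le t<4$.

*Unitarity.* The $S$-wave absorptive part $\varrho(dx)=\langle A(dx,(4-x)\lambda)\rangle/16\pi$ is a positive measure on $[4,6]$. For almost every $s$ in that interval, $f_0(s+i0)=\sqrt s\,e^{i\delta_0}\sin\delta_0$ with $\delta_0$ real.

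We also suppose that the total cross section is not identically zero, that is, $A(dx,0)\ne0$. Then
$$b_0\equiv\frac1\pi\int_{[4,\infty)}\frac{(x-2)\,A(dx,0)}{x^2(x-4)^2}\in(0,\infty].\tag{3.3}$$

**Theorem 3.** *There are constants $c>0$ and $C$ such that, for $s<4$ close to $4$,*
$$c\,(4-s)\le-f_0(s)\le\frac{2\pi}{|\ln(4-s)|-C}.\tag{3.4}$$
*Above threshold, exactly one of the following holds, with $\Phi$ analytic at the origin:*

(I) $\;\cot\delta_0=\dfrac2\pi\ln k+\Phi(k^2)$;

(II) $\;\cot\delta_0=\dfrac1{bk^2}+\dfrac2\pi\ln k+\Phi(k^2)$, *with* $0<b_0\le b<\infty$;

(III) *the essential upper limit of $|\sin\delta_0|$ as $k\to0$ is $1$.*

So if $\sin\delta_0$ tends to zero at all, then modulo $\pi$ either $\delta_0\sim\pi/(2\ln k)$ or $\delta_0\sim bk^2$ with $b\ge b_0$. A negative coefficient in (1.2) is impossible, and so is any faster decrease.

*Proof.* We first show that $f_0$ increases below threshold, by the argument of [11]. Let $2<s<4$ and $t=(4-s)\lambda$, so that $0\le t\le u\le4-s<s$. From (3.2) and its crossed form,
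$$\frac{\partial T}{\partial s}\Big|_t=\frac1\pi\int A(dx,t)\Big[\frac1{(x-s)^2}-\frac1{(x-u)^2}\Big],$$
$$\frac{\partial T}{\partial t}\Big|_s=\frac1\pi\int A(dx,s)\Big[\frac1{(x-t)^2}-\frac1{(x-u)^2}\Big]\le0.$$
Now $16\,df_0/ds=\langle\partial_sT-\lambda\partial_tT\rangle$ and $A(dx,t)\ge A(dx,0)$. Therefore
$$\frac{df_0}{ds}\ge\frac1{16\pi}\int A(dx,0)\Big[\frac1{(x-s)^2}-\frac1{(x-4+s)^2}\Big]>0.\tag{3.5}$$
As $s\uparrow4$, the right side increases to $b_0/2$.

Next we pass to complex $s$. The difference $A(dx,(4-s)\lambda)-A(dx,(4-x)\lambda)$ is divisible by $x-s$. So (3.1) and (3.2) give, for $|s-4|<1$,
$$f_0(s)=\int_{[4,6]}\frac{\varrho(dx)}{x-s}+h_0(s),$$
with $h_0$ real analytic. By Fatou's lemma and (3.5),
$$\liminf_{s\to4,\ {\rm Im}\,s>0}\frac{{\rm Im}\,f_0}{{\rm Im}\,s}\ge\int\frac{\varrho(dx)}{(x-4)^2}+\frac{dh_0}{ds}(4)=\lim_{s\uparrow4}\frac{df_0}{ds}\ge\frac{b_0}2>0.$$
Hence $-1/f_0$ is analytic, with positive imaginary part, in a half-disc $|s-4|<2\epsilon$, ${\rm Im}\,s>0$. By (3.5) we may also take $\epsilon$ so small that $f_0\ne0$ on $(4-2\epsilon,4)$.

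The imaginary part of $-1/f_0$ is a positive harmonic function, so its boundary value is a positive measure. This measure vanishes to the left of $4$. To the right, unitarity says that its absolutely continuous part has density $1/\sqrt x$. The Herglotz representation then gives, for $|s-4|<\epsilon$,
$$\frac1{f_0(s)}=\frac{\ln(4-s)}{\pi\sqrt s}-N(s)+h_1(s),\qquad N(s)=\int_{[4,4+\epsilon]}\frac{\mu(dx)}{x-s}.\tag{3.6}$$
Here $h_1$ is real analytic and $\mu$ is a finite, positive, singular measure.

Since $N\ge0$ for $s<4$, we find that $f_0$ is negative near threshold and obeys the upper bound in (3.4). In particular $f_0\to0$ as $s\uparrow4$. Integrating (3.5) gives the lower bound.

Suppose now that (III) fails. Then $|\cot\delta_0|$ is bounded away from zero almost everywhere on some interval $I=(4,4+\epsilon')$. We claim that $\mu$ has only finitely many atoms in $I$, and nothing else there. We may assume $\mu\ne0$. Because $\mu$ is singular, $N(s+i0)$ is real almost everywhere, and
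$$\frac{\cot\delta_0}{\sqrt s}=\frac{\ln(s-4)}{\pi\sqrt s}+h_1(s)-N(s+i0).\tag{3.7}$$

The first two terms on the right are continuous on $I$. Near any $x_0\in I$, therefore, $N(s+i0)$ almost everywhere avoids some real interval $[a_1,a_2]$. The function $\log[(N-a_2)/(N-a_1)]$ has a bounded imaginary part in the upper half-plane, whose boundary values vanish almost everywhere near $x_0$. By Schwarz reflection this function is analytic at $x_0$. Hence $N$ is meromorphic there, and $\mu$ consists of isolated atoms in $I$.

Between two consecutive atoms, (3.7) runs continuously from $+\infty$ to $-\infty$. This is excluded in $I$, and the claim follows.

Near threshold we thus have $N(s)=\mu(\{4\})/(4-s)$ plus an analytic function. If $\mu(\{4\})=0$, Eq. (3.7) is (I). Otherwise it is (II), with $b=2/\mu(\{4\})$. In that case (3.6) gives $df_0/ds\to b/2$ as $s\uparrow4$, so that $b\ge b_0$ by (3.5). ∎

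## 4. REMARKS AND CONCLUSIONS

i) A bounded repulsive potential with tail $1/(r^2\ln^2r\,\ln\ln r)$ has no logarithmic moment, yet it obeys (1.1). With the tail $\beta/(r\ln r)^2$, $\beta>0$, one has instead
$$F_0\sim\frac{\pi\,(1+\sqrt{1+4\beta})}{4\ln k}.$$
Every real $\nu$ occurs: take $V=\Delta\phi/\phi$, with $\phi$ smooth, positive, radial and equal to $(\ln r)^\nu$ at large $r$. For $\beta<-1/4$, the product $F_0\ln k$ has no finite limit.

ii) For potentials, (1.2) has to be weakened even under the hypotheses of [1]. In the construction just given, take $\phi=2-(\ln r)^{-2}$ at large $r$. Then $V=O(r^{-2}\ln^{-4}r)$ satisfies those hypotheses, and $\eta=O(L^{-4})$. Equation (2.14) gives
$$\delta_0\sim\frac{\pi}{2(\ln k)^3},$$
which is neither (1.1) nor (1.2). In the generic case, it was shown in [4] that corrections of order $k^2$ require a faster decrease of $V$.

iii) The total cross section, averaged over the incident direction, is $4/k$ times the mean of $|F|^2$. Whenever $\nu$ exists, (2.13) gives
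$$k\,(\ln k)^2\,\sigma(k)\to\pi^2(\nu^2+d).$$
For $\beta=0$ the limit is $0$, $\pi^2$, $2\pi^2$ or $3\pi^2$. Each $P$-wave resonance carries the same constant $\pi/2$ as the generic $S$ wave, whatever the tail within our class.

iv) We state the limits of these results. Theorem 2 is an equivalence within the class A), B). For a tail as large as $1/(r^2\ln r)$, the Born terms of all higher partial waves are already of order $1/\ln k$, and we make no claim. In Theorem 3 we neither exclude case (III) nor construct a field theory that realizes it. Poles below threshold would spoil the sign in (3.5), and are not covered. We have not discussed the perturbative conjecture of [1].

## Appendix A. The class of potentials

We first check that the earlier classes satisfy the Kato condition. For the class of [3], this follows from the rearrangement inequality.

For a central potential with $\int r(1+|\ln r|)|V|\,dr<\infty$, use $|x-y|\ge|y||\theta|/\pi$, where $\theta$ is the angle between $x$ and $y$. The angular integral of the logarithm in (2.1) is then at most $C(1+|\ln|y||)$. For each $|y|$ it tends to zero with $\epsilon$, uniformly in $x$. Dominated convergence completes the check.

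For our class we have
$$\kappa_j\equiv\sup_x\int_{A_j}\Big(1+\ln^+\frac{e^j}{|x-y|}\Big)|V(y)|\,d^2y\to0.\tag{A.1}$$
For $V_2$ this follows by scaling. For $V_1$, bound the logarithm by $j+\ln^+(1/|x-y|)$. The first term gives $jm_j\to0$. The second is handled by splitting at $|x-y|=\epsilon$ and using (2.1).

Similarly, if $k\le1$ and $kR$ is bounded below, then
$$\sup_x\int_{|y|>R}\big|H_0^{(1)}(k|x-y|)V(y)\big|\,d^2y\to0\qquad(R\to\infty).\tag{A.2}$$
For $V_1$, use $|H_0^{(1)}(\xi)|\le C(1+\ln^+(1/\xi))$ and $L\le\ln R+C$. For $V_2$, use $|H_0^{(1)}(\xi)|\le\xi^{-1/2}$ and
$$\int_{|y|>R}|x-y|^{-1/2}|y|^{-2}\,d^2y\le CR^{-1/2}.$$

If $V$ is cut off at $r=R$, the operator in (2.4) maps the unit ball of bounded continuous functions into a family that is equicontinuous, by the Kato condition, and decays uniformly. It is therefore compact. By (A.2), so is the operator without cut-off.

Finally, let $w=\int e^{-ik\omega'\cdot x}h(\omega')\,d\omega'$ with $\|h\|_2=1$. Then
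$$\int_{r>\delta/k}|wV|=o_\delta(1/L).\tag{A.3}$$
For $V_1$ this needs only $|w|\le C$, so it holds for plane waves too. For $V_2$ we use the standard bound $\int_{r<R}|w|^2\le CR/k$ [14]. By the Schwarz inequality it gives $\int_{A_j}|wV_2|\le o(1/j)\,(ke^j)^{-1/2}$, and we sum over $j$.

## Appendix B. Proof of the Proposition

**The Fredholm property.** For $x\in A_j$ and $y\in A_i$, put $\Lambda=1+\ln^+(e^i/|x-y|)$. The kernel of $G$ is bounded by $C\Lambda(1+j-i)$ if $i\le j$, and by $C\Lambda e^{j-i}$ if $i\ge j$. Hence on $A_j$,
$$|GVf|\le Ce^{j/2}\|f\|\sum_i(1+|i-j|)e^{-|i-j|/2}\kappa_i=o(e^{j/2})\|f\|.$$
With the local equicontinuity given by the Kato condition, this makes $GV$ compact on $X$.

Harmonic functions in $X$ are constant. So $\mathcal N$ is the kernel of $1-GV:X\to X/\mathbb C$, a Fredholm operator of index 1. This proves (a).

**Two multipole estimates.** Let $n\in\mathcal N$ and $s_j=\sup_{A_j}|n|$. Subtracting the angular mean from $n=c+GVn$, we obtain
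$$n(x)-\bar n(t)=\frac1{2\pi}\int\ln\frac{|x-y|}{\max(r,|y|)}\,Vn\,d^2y.$$
For $j\ge1$ this kernel is $O(\Lambda e^{-|i-j|})$. For $|y|<r$ it equals $-x\cdot y/r^2+O(\Lambda e^{-2|i-j|})$. Thus on $A_j$,
$$|n-\bar n|\le C\sum_ie^{-|i-j|}\kappa_is_i,\tag{B.1}$$
$$\Big|n-\bar n+\frac{x\cdot p_n(t)}{2\pi r^2}\Big|\le C\sum_{i\le j}e^{2(i-j)}\kappa_is_i+C\sum_{i>j}e^{j-i}\kappa_is_i.\tag{B.2}$$
The mean of $\Lambda$ over the direction of $x$ is bounded. So the angular mean of $|n-\bar n|$ obeys (B.1) with $m_i$ in place of $\kappa_i$.

**A lemma on sequences.** *Let $\theta_{ij}=1$ if $i$ lies between $j$ and the integer part of $\ell$, end points included, and $\theta_{ij}=0$ otherwise. Suppose that $0\le\sigma_j\le Be^{j/2}$ and that, for $j\ge1$,*
$$\sigma_j\le C(1+|j-\ell|)Z+C\sum_i(1+|i-j|)(\theta_{ij}+e^{-|i-j|})\kappa_i\sigma_i.$$
*Then for large $\ell$ one has $\sigma_j\le C'e^{|j-\ell|/2}(Z+Be^{-\ell/2})$, with $C'$ independent of $\ell$, $B$ and $Z$.*

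To see this, let $S=\sup_{j\ge j_0}e^{-|j-\ell|/2}\sigma_j$, which is finite. Take $j,\ell\ge j_0$. The terms with $i\ge j_0$ add up to at most $CSe^{|j-\ell|/2}\sup_{i\ge j_0}\kappa_i$. For $j_0$ large they can be absorbed into the left side. The terms with $i<j_0$ are at most
$$CBe^{-j/2}\le CBe^{-\ell/2}e^{|j-\ell|/2}.$$
The same bound covers $\sigma_j$ for $j<j_0$. The lemma follows.

**Solutions that do not decay.** Put $z_n=|\bar n|+10|\bar n'|$ and $\hat z(\ell)=z_n(\ell)+e^{-\ell/2}\|n\|$. Integrate $\bar n''=r^2\,\overline{Vn}$ twice from $\ell$, and add (B.1). The lemma then applies to $\sigma_j=s_j$ and gives
$$s_j\le Ce^{|j-\ell|/2}\hat z(\ell).\tag{B.3}$$
Substituting back, we have locally
$$n=\bar n(\ell)+(t-\ell)\bar n'(\ell)+o(\hat z(\ell)),\qquad\bar n'(t)=\bar n'(\ell)+o(\hat z(\ell)).\tag{B.4}$$
In particular, $|z_n(t)-z_n(\ell)|\le\frac1{10}z_n(\ell)+o(\hat z(\ell))$ for $\ell\le t\le\ell+1$.

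If $n\notin\mathcal D$, then $e^{\ell/2}z_n(\ell)$ is unbounded by (B.3). So
$$z_n(\ell)>e^{-\ell/2}\|n\|\tag{B.5}$$
holds for some large integer $\ell$. Then $e^{-1/4}<z_n(t)/z_n(\ell)<e^{1/4}$ on $[\ell,\ell+1]$, and (B.5) persists at all later integers. Hence $\hat z\le Cz_n$ from there on. Condition (B.5) is open in $n$. By compactness, this bound is therefore uniform on any complement of $\mathcal D$ in $\mathcal N$.

Now (B.3) gives $s_j\le Cz_n(j)$ for large $j$. Equations (2.8) and (2.9) follow, for any $n\notin\mathcal D$, from the bound on the ratios, the mean form of (B.1), and (B.4).

Next, $\dim\mathcal N/\mathcal D\le1$. On a complement of $\mathcal D$, the map $n\mapsto(\bar n(\ell),\bar n'(\ell))$ is injective for large $\ell$. If the dimension exceeded 1, there would be solutions $n$ and $\tilde n$, depending on $\ell$, with data $(1,0)$ and $(0,1)$. With $R=e^\ell$, Eqs. (B.4) and (2.16) would give
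$$W_R[n,\tilde n]=W_R[1,\ln(r/R)]+o(1)=2\pi+o(1).$$
This contradicts (2.15) at $k=0$.

**Decaying solutions.** For $\psi\in\mathcal D$ we have $\int V\psi=0$ and
$$2\pi\bar\psi(t)=\int_{|y|>r}\ln(|y|/r)\,V\psi\,d^2y.$$
Put $\sigma_j=e^js_j\le Ce^{j/2}\|\psi\|$. Then (B.2) gives, on $A_j$,
$$r\,\Big|\psi+\frac{x\cdot p_\psi(t)}{2\pi r^2}\Big|\le C\sum_i(1+|i-j|)e^{-|i-j|}\kappa_i\sigma_i.$$
Also $|p_\psi(t)-p_\psi(\ell)|\le C\sum_i\theta_{ij}m_i\sigma_i$. The lemma applies again. With $\hat p(\ell)=|p_\psi(\ell)|+e^{-\ell/2}\|\psi\|$, it yields
$$\sigma_j\le Ce^{|j-\ell|/2}\hat p(\ell).\tag{B.6}$$
Substituting back, we have locally
$$\psi=-\frac{x\cdot p_\psi(\ell)}{2\pi r^2}+o(e^{-\ell}\hat p(\ell)),\qquad p_\psi(t)=p_\psi(\ell)+o(\hat p(\ell)/\ell).\tag{B.7}$$
These show that $\psi\in\mathcal E$ exactly when $p_\psi(\ell)=O(e^{-\ell/2})$.

Let $\mathcal P$ be a complement of $\mathcal E$ in $\mathcal D$, invariant under conjugation. The argument used for (B.5) gives $\hat p\le C|p_\psi|$ for large $\ell$, uniformly on $\mathcal P$. By (B.7), $|p_\psi(t)|/|p_\psi(\ell)|=1+o(1/\ell)$ locally. Multiplying these ratios, we find, uniformly on $\mathcal P$:

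- $|p_\psi(\xi\ell)|/|p_\psi(\ell)|\to1$ for fixed $\xi>0$;
- this ratio is at most $C\xi^{-1/4}$ when $\xi\le1$ and $\xi\ell$ is large;
- $C^{-1}\ell^{-1/4}\|\psi\|\le|p_\psi(\ell)|\le C\ell^{1/4}\|\psi\|$.

In particular, every element of $\mathcal D$ is $O(r^{-3/4})$. On $\mathcal P$, Eq. (B.7) and dominated convergence give
$$\int_{r<e^\ell}|\psi|^2=O(\|\psi\|^2)+\frac1{4\pi}\int^\ell[1+o(1)]\,|p_\psi(t)|^2\,dt=[1+o(1)]\,\frac\ell{4\pi}|p_\psi(\ell)|^2.$$

So $\Gamma$ is asymptotically isometric on $\mathcal P$, while it tends to zero on $\mathcal E$. These two spaces are asymptotically orthogonal in $L^2(r<e^\ell)$, because their scalar products stay bounded while the norm on $\mathcal P$ diverges. This proves (d), with $\Pi_\ell$ the projection on $\Gamma\mathcal P$.

It also gives $\hat p(\ell)\le Ce^\ell D_\ell(\psi)$ on all of $\mathcal D$. Part (c) then follows from (B.6) and (B.7).

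**Existence of $\phi$.** Each $\psi\in\mathcal D$ defines a bounded functional $f\mapsto\int V\psi f$ on $X$, since $\psi=O(r^{-3/4})$. It vanishes on constants. It is non-zero unless $\psi=0$, because a decaying harmonic function vanishes.

The function
$$y\mapsto\frac1{2\pi}\int\ln\frac{|x-y|}{\langle y\rangle}\,V\psi(x)\,d^2x$$
has Laplacian $V\psi$ and tends to zero at infinity, so it equals $\psi$. By Fubini's theorem, the functional therefore annihilates the range of $1-GV$.

The cokernel of $1-GV:X\to X/\mathbb C$ thus has dimension at least $\dim\mathcal D$. As the index is 1, $\dim\mathcal N\ge\dim\mathcal D+1$. Since $V$ is real, $\phi$ can be chosen real. This completes (b). ∎
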